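\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CH}{\Omega^{B^{d_0}}(\mu)}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\noindent{\LARGE K\"ahler metrics with a constant Rawnsley coefficient\\[2pt]
on Cartan-Hartogs domains}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract}\quad
Feng and Tu proved that the coefficient $a_2$ of Rawnsley's
$\varepsilon$-function of the canonical metric $g(\mu)$ on a
Cartan-Hartogs domain is constant only for the complex hyperbolic space.
We ask how far this rigidity extends among all complete invariant
K\"ahler metrics. Firstly, it holds for all rational metrics, apart from
one known family over the disc. Secondly, it fails without a further
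hypothesis: every Cartan-Hartogs domain carries infinitely many
non-proportional complete invariant metrics with constant $a_2$. Thirdly,
for one-dimensional fibres we find the exact regularity at which it
returns. If the base has rank at least two and the domain has dimension
$n$, such a metric can have a defining function of class $C^{n+1}$, but
never one of class $C^{n+2}$. Finally, we prove rigidity for each $a_j$,
$2\le j\le n$, for the Bergman metric and for polynomial defining functions.

\smallskip
\noindent\textbf{Key words:} Bergman kernels $\cdot$ Cartan-Hartogs
domains $\cdot$ K\"ahler metrics

\noindent\textbf{Mathematics Subject Classification:} 32A25 $\cdot$ 32M15 $\cdot$ 32Q15

\section{Introduction}

The first coefficient in the expansion of a weighted Bergman kernel is
half the scalar curvature. Asking that a later coefficient be constant
therefore gives a higher order analogue of the constant scalar curvature
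equation. This paper studies that equation on Cartan-Hartogs domains.

Let $g$ be a K\"ahler metric with potential $\Phi$ on a domain in $\C^n$,
and let $K_\alpha$ be the reproducing kernel of the holomorphic functions
that are square integrable against $e^{-\alpha\Phi}\omega^n/n!$, where
$\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\Phi$. Under suitable
hypotheses, Rawnsley's function $\varepsilon_\alpha=e^{-\alpha\Phi}K_\alpha$
has an expansion $\sum_j a_j\alpha^{n-j}$ as $\alpha\to\infty$. The $a_j$
are universal local invariants (Lu \cite{Lu}, Engli\v s \cite{E}, Xu
\cite{X}), so they are defined for every K\"ahler metric. They satisfy
$a_j(\lambda g)=\lambda^{-j}a_j(g)$, and
\begin{equation}\label{a2}
a_1=\tfrac12k_g,\qquad
a_2=\tfrac13\Delta k_g+\tfrac1{24}|R|^2-\tfrac16|Ric|^2+\tfrac18k_g^2,
\end{equation}
where $k_g$ is the scalar curvature.

Let $\Omega\subset\C^d$ be an irreducible bounded symmetric domain in its
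Harish-Chandra realization, with genus $p$ and generic norm $N$. For
$\mu>0$ and $d_0\ge1$ put
\[
\psi(z)=-\mu\log N(z,\bar z),\qquad u=\|w\|^2e^{\psi(z)},\qquad n=d+d_0 .
\]
The Cartan-Hartogs domain is $\CH=\{(z,w)\in\Omega\times\C^{d_0}:u<1\}$.
We call a K\"ahler metric on it \emph{invariant} if it is preserved by the
automorphisms $(z,w)\mapsto(\gamma(z),h(z)wV)$, where
$\gamma\in\mathrm{Aut}(\Omega)$, $V$ is unitary, and $h$ is holomorphic
with $|h|^2=e^{\psi-\psi\circ\gamma}$. By \cite[Section 4]{F}, these
metrics are the constant multiples of the K\"ahler metrics $g_F$ with
potential
\[
\psi(z)+F(u),\qquad F\in C^\infty[0,1).
\]
The canonical metric $g(\mu)$ corresponds to $F=-\log(1-u)$. It is the
hyperbolic metric of $B^n$ when $\Omega=B^d$ and $\mu=1$.

The case $j=2$ of the next theorem was conjectured by Zedda \cite{Z1} for
$d_0=1$. A second proof of the conjecture is given in \cite{BT}.

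\begin{Theorem}[Feng-Tu \cite{FT} for $j=2$, Zedda \cite{Z2} for $j\ge3$]\label{FTZ}
Let $2\le j\le n$. The coefficient $a_j$ of $g(\mu)$ is constant if and
only if $\Omega=B^d$ and $\mu=1$.
\end{Theorem}

Feng allowed all complete invariant metrics, at the price of a second equation.

\begin{Theorem}[Feng \cite{F}]\label{Feng}
A complete metric $g_F$ has both $a_1$ and $a_2$ constant if and only if
$F=-A^{-1}\log(1-u)+\mathrm{const}$ and one of the following holds:
\begin{equation}\label{list}
\textup{(i)}\ \ \Omega=B^d,\ \mu=1,\ A=1;\qquad\qquad
\textup{(ii)}\ \ d=1,\ A=\frac{d_0\mu+1}{(d_0+1)\mu}.
\end{equation}
\end{Theorem}

A natural common generalization of Theorem \ref{Feng} and the theorem of
Feng and Tu would say that constancy of $a_2$ \emph{alone} forces
\eqref{list}. We prove this for a large class of metrics, and disprove it
in general.

Call a multiple of $g_F$ \emph{rational} if $F'$ is a rational function.
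For integral $\mu$ this means that the coefficients of the metric are
rational in $z,\bar z,w,\bar w$. The class is an infinite-dimensional
convex cone which contains $g(\mu)$ and the Bergman metric.

\begin{Theorem}\label{rat}
A complete rational metric $g_F$ on $\CH$ has constant $a_2$ if and only if
$F=-A^{-1}\log(1-u)+\mathrm{const}$ and \textup{(i)} or \textup{(ii)} of
\eqref{list} holds. In particular, for $d\ge2$ it is the hyperbolic metric
of the ball.
\end{Theorem}

The theorem of Feng and Tu is the case $F=-\log(1-u)$. Rationality cannot
be omitted on any domain, not even on the ball.

\begin{Theorem}\label{exist}
For all $\Omega$, $\mu$ and $d_0$ there is $c_0$ such that, for every
$c\ge c_0$, the domain $\CH$ carries a complete real-analytic metric $g_F$
with $a_2\equiv c$. Its holomorphic sectional curvature tends to a negative
constant as $u\to1$.
\end{Theorem}

These metrics are pairwise non-proportional, since they agree on
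$\{w=0\}$. By Theorems \ref{Feng} and \ref{rat}, at most one of them is
rational or has constant scalar curvature.

For $d_0=1$, the setting of Zedda's conjecture, boundary regularity alone
forces the base to be a ball. We say that $g_F$ \emph{has a $C^m$ defining
function} if, for some $A>0$, the function $f=e^{-AF}$ extends to an
element of $C^m[0,1]$ with $f(1)=0$ and $f'(1)\ne0$. The potential is then
$-A^{-1}\log\rho$, where $\rho=N^{A\mu}f(u)$ is a $C^m$ defining function
for the part of the boundary lying over $\Omega$.

\begin{Theorem}\label{reg}
Let $d_0=1$.

\textup{(a)} If $g_F$ has a $C^{n+2}$ defining function and constant $a_2$,
then $\Omega=B^d$.

\textup{(b)} If $\Omega\ne B^d$, the metrics constructed for Theorem
\ref{exist} have $C^{n+1}$ defining functions.
\end{Theorem}

Thus the exponent $n+2$ is optimal for every base of rank at least two and
every $\mu$. Case (ii) of \eqref{list} shows that one cannot add $\mu=1$ to
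the conclusion of (a). The obstruction occurs at the same order as the
logarithmic term in the Cheng-Yau solution of the Monge-Amp\`ere equation
(Lee-Melrose \cite{LM}).

Our last result extends Theorem \ref{FTZ} in the whole range of $j$.

\begin{Theorem}\label{high}
Let $2\le j\le n$. Let $g$ be either the Bergman metric of $\CH$, or a
K\"ahler metric with potential $-\log(N^\mu f(u))$, where $f$ is a real
polynomial, positive on $[0,1)$, with a simple zero at $1$. Then $a_j$ is
constant if and only if $\Omega=B^d$, $\mu=1$ and $g$ is a multiple of the
hyperbolic metric.
\end{Theorem}

We do not know whether Theorem \ref{rat} holds for $j\ge3$, or whether
Theorem \ref{reg} has an analogue for $d_0\ge2$. We do not prove uniqueness
in Theorem \ref{exist}.

We use the momentum construction (see Hwang-Singer \cite{HS}) and Feng's
curvature formulas \cite{F}. The divergence formula \eqref{div} is an
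explicit instance of the general structure found by Alexakis-Hirachi
\cite{AH}. Testing an equation at complex values of $u$ is a device used by
Loi-Mossa-Zuddas \cite{LMZ} and Mossa \cite{Mo}, who showed that the Bergman
metric of these domains is Einstein only for the ball.

Section 2 writes $a_2$ in divergence form. Section 3 proves Theorem
\ref{rat} by studying the ramification of the moment map. Section 4 proves
Theorem \ref{exist} by a shooting argument. Section 5 locates the boundary
obstruction, and Section 6 treats the higher coefficients.

\section{The coefficient $a_2$ for $\CH$ with an invariant metric}

Put
\[
k=d_0-1,\qquad \kappa=\frac{p}{\mu(d+1)} .
\]
The metric on $\Omega$ with potential $\psi$ is Einstein, with Ricci
eigenvalue $-(d+1)\kappa$. The squared norm of its curvature is
$2d(d+1)\kappa^2+\beta$, where the constant $\beta\ge0$ is the squared norm
of the trace-free part. So $\beta=0$ exactly when $\Omega=B^d$.

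The moment map and the momentum profile of $g_F$ are
\[
x=uF'(u),\qquad \varphi(x)=u\frac{dx}{du}.
\]
The metric is K\"ahler if and only if $dx/du>0$ on $[0,1)$, and then
$\varphi=x+O(x^2)$. Conversely, let $\varphi=x+O(x^2)$ be analytic on
$[0,\infty)$, positive for $x>0$, and comparable to $x^2$ at infinity. Then
$\log u=-\int_x^\infty ds/\varphi(s)$ defines an analytic diffeomorphism
from $[0,\infty)$ onto $[0,1)$, hence a real-analytic metric $g_F$. This
metric is complete. Indeed, it dominates the pull-back of the complete
metric of $\Omega$, the length of $dx$ is a constant times $\sqrt\varphi$,
and $\int^\infty dx/\sqrt\varphi=\infty$.

A prime on a function of $x$ denotes $d/dx$. Set $y=1+x$, $Q=y^dx^k$ and
\begin{gather*}
M_j=(-1)^jQ\,(1/Q)^{(j)},\qquad
T_j=\frac{d(d+1)\kappa}{y^j}-\frac{k(k+1)}{x^j},\\
\sigma=\frac{(Q\varphi)'}{Q},\qquad S=\frac{(Q\sigma)'}{Q}+T_1 .
\end{gather*}
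Thus $M_1=d/y+k/x$ and $M_{j+1}=M_1M_j-M_j'$. In this notation, the
formulas of \cite[Section 2]{F} read $k_g=-S$, $\Delta S=(Q\varphi S')'/Q$
and
\begin{align}
|Ric|^2={}&\sigma'^2+d\Big(\frac{\sigma+(d+1)\kappa}{y}\Big)^2
 +k\Big(\frac{\sigma-k-1}{x}\Big)^2,\label{Ric}\\
|R|^2={}&\varphi''^2+4d\Big(\Big(\frac\varphi y\Big)'\Big)^2
 +4k\Big(\Big(\frac\varphi x\Big)'\Big)^2
 +4dk\Big(\frac{\varphi}{xy}\Big)^2\notag\\
&+2d(d+1)\Big(\frac{\varphi+\kappa y}{y^2}\Big)^2
 +2k(k+1)\Big(\frac{\varphi-x}{x^2}\Big)^2+\frac\beta{y^2}.\label{R}
\end{align}

\begin{Lemma}\label{divlem}
We have
\begin{equation}\label{div}
24a_2=\frac{\big(Q\,(G-8\varphi S')\big)'}{Q}+B,
\end{equation}
where
\begin{align*}
G&=G(\sigma,\varphi)=2M_1\sigma^2+2M_2\sigma\varphi-M_3\varphi^2+6T_1\sigma-2T_2\varphi,\\
B&=\frac{(d-1)d(d+1)(3d+2)\kappa^2+\beta}{y^2}-\frac{6d(d+1)k(k+1)\kappa}{xy}
+\frac{(k-1)k(k+1)(3k+2)}{x^2}.
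\end{align*}
\end{Lemma}

\begin{proof}
By \eqref{a2}, $24a_2=-8\Delta S+E$ with $E=|R|^2-4|Ric|^2+3S^2$. Put
$L_j=dy^{-j}+kx^{-j}$. Then
\begin{gather*}
M_1=L_1,\qquad M_2=L_1^2+L_2,\qquad M_3=L_1^3+3L_1L_2+2L_3,\\
M_4=L_1^4+6L_1^2L_2+3L_2^2+8L_1L_3+6L_4 .
\end{gather*}
Substitute $\varphi'=\sigma-M_1\varphi$ and
$\varphi''=\sigma'-M_1\sigma+M_2\varphi$ in \eqref{R}. The terms in
$\sigma'^2$ cancel from $E$, leaving
\[
E=(\sigma'+M_1\sigma)(4M_1\sigma+2M_2\varphi+6T_1)-4M_3\sigma\varphi
+M_4\varphi^2-8T_2\sigma+4T_3\varphi+B .
\]
Differentiating $QG$ with $(Q\varphi)'=Q\sigma$, $M_j'=M_1M_j-M_{j+1}$ and
$T_j'=-jT_{j+1}$ gives $(QG)'=Q(E-B)$.
\end{proof}

We shall also use the following consequence:
\begin{equation}\label{top}
24a_2=-8(\varphi\varphi''')'+\sum_{i+j\le3}r_{ij}\varphi^{(i)}\varphi^{(j)}
+\sum_{i\le2}r_i\varphi^{(i)}+B,
\end{equation}
where $r_{ij}$ and $r_i$ are rational functions of $x$ with no poles in
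$\C\setminus\{0,-1\}$.

\section{The proof of Theorem \ref{rat}}

For a rational metric, $x$, $\varphi$ and $a_2$ are rational functions of
$u$. If $a_2$ is constant on $(0,1)$, it is constant on the Riemann sphere.
Near any point of the sphere we may expand $\varphi$ as a convergent
Puiseux series in $x$ and differentiate termwise.

\begin{Lemma}\label{quad}
If $g_F$ is complete and rational and $a_2$ is constant, then
$x=u/(A(1-u))$ for some $A>0$.
\end{Lemma}

\begin{proof}
We show that $x:\mathbb P^1\to\mathbb P^1$ is unramified over every value
other than $0$ and $-1$.

\emph{Step 1: poles.} At a pole $u_0\in\C\setminus\{0\}$ of order $l$ we
have $\varphi\sim\lambda x^{m+2}$, with $\lambda\neq0$ and
$m=1/l-1\in(-1,0]$. Then
\begin{gather*}
\sigma\sim(m+n+1)\lambda x^{m+1},\qquad S\sim(m+n)(m+n+1)\lambda x^m,\\
G\sim(n-1)\big[2m^2+(3n+2)(2m+n+1)\big]\lambda^2x^{2m+1}.
\end{gather*}
By \eqref{div}, $24a_2\sim\Pi\lambda^2x^{2m}$, where
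\[
\Pi=(2m+n)\Big\{(n-1)\big[2m^2+(3n+2)(2m+n+1)\big]-8m(m+n)(m+n+1)\Big\}>0 .
\]
Hence $m=0$, the pole is simple, and $a_2\ne0$. Completeness forces a pole
at $u=1$, since otherwise a radial segment in the fibre over $0$ would have
finite length. So the constant $a_2$ is indeed nonzero. At a pole at
$u=\infty$ we would have $\varphi=O(x)$, and \eqref{div} would give
$a_2\to0$. Thus $x(\infty)$ is finite.

\emph{Step 2: finite points.} Let $u_0\in\C$ and
$x(u_0)=x_0\notin\{0,-1,\infty\}$, so that $u_0\ne0$. Put $Y=x-x_0$. If $x$
has local degree $l\ge2$ at $u_0$, then $\varphi\sim\lambda Y^\gamma$ with
$\gamma=1-1/l$. By \eqref{top},
\[
24a_2\sim-8\lambda^2\gamma(\gamma-1)(\gamma-2)(2\gamma-3)\,Y^{2\gamma-4},
\]
which is unbounded. Hence $l=1$.

\emph{Step 3: the point $u=\infty$.} Suppose $x(\infty)=x_0\notin\{0,-1\}$,
and let $l$ be the local degree. Then $\varphi\sim-lY$. Suppose that the
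Puiseux series of $\varphi$ contains a non-integral power, and let
$\lambda Y^\gamma$, $\gamma>1$, be the first one. The polynomial formed by
the earlier terms contributes a holomorphic function of $Y$ to \eqref{top}.
The rest of \eqref{top} equals
\[
8l\lambda\gamma(\gamma-1)(\gamma-2)^2Y^{\gamma-3}+o(Y^{\gamma-3}),
\]
so $a_2$ is not constant. Therefore $\varphi=-lY+O(Y^2)$ is holomorphic in
$Y$. Write $Y=\sum_{i\ge l}Y_iu^{-i}$. The equation $u\,dY/du=\varphi(Y)$
expresses $(l-i)Y_i$ as a combination of products $Y_{i_1}\cdots Y_{i_s}$
with $s\ge2$ and $i_1+\dots+i_s=i$. By induction, $Y_i=0$ unless $l$
divides $i$. So $x$ is a function of $u^l$, and $\frac{dx}{du}(0)>0$ gives
$l=1$.

\emph{Step 4.} Let $e$ be the degree of $x$. The Riemann-Hurwitz formula gives
\[
2e-2=\big(e-\#x^{-1}(0)\big)+\big(e-\#x^{-1}(-1)\big).
\]
Both fibres therefore consist of one point. Since $u=0$ is a simple zero of
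$x$, we get $e=1$. The pole is at $u=1$, and the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{rat}]
By Lemma \ref{quad} it suffices to consider $F=-A^{-1}\log(1-u)$, that is,
$\varphi=x+Ax^2$. Put $q=1-A$ and $v=1/y$. Then
\begin{gather*}
\sigma=(n+1)Ay+(d+1)(q-A)+kq-dqv,\\
S=n(n+1)A+s_1v-d(d-1)qv^2,\qquad s_1=d\big[(d+1)(\kappa-A)+(d+1+2k)q\big].
\end{gather*}
Substitution in \eqref{a2}, \eqref{Ric} and \eqref{R} gives
$24a_2=\sum_{i=0}^4\gamma_iv^i$ with $\gamma_1=6(n-1)(n+2)As_1$. When
$s_1=0$, the remaining non-constant terms are given by
\begin{align*}
\gamma_2&=\beta-d(d-1)q\Big[\frac{4kn}{d+1}\,q+2(3n^2+7n-18)A\Big],\\
\gamma_3&=-8d(d-1)q\big[3kq+2(d-2)(q-A)\big],\\
\gamma_4&=3d(d-1)(d-3)(d+6)q^2 .
\end{align*}
So $a_2$ is constant if and only if $s_1=\gamma_2=\gamma_3=\gamma_4=0$.

(1) If $d=1$, then $\beta=0$ and $\kappa=1/\mu$. The only condition is
$s_1=0$, which is case (ii).

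(2) If $q=0$, the conditions are $\kappa=1$ and $\beta=0$, which is case (i).

(3) Otherwise $\gamma_4=0$ forces $d=3$. Then $\gamma_3=0$ gives
$2A=(3k+2)q$, and $s_1=0$ gives $\kappa=kq$. Since $n=k+4$, the equation
$\gamma_2=0$ becomes
\[
\beta=6q^2\big[k(k+4)+(3k+2)(3k^2+31k+58)\big]>558\,\kappa^2 .
\]
But the curvature operator of the symmetric space $\Omega$ on
$(1,1)$-forms is semidefinite, and its trace has absolute value
$d(d+1)\kappa=12\kappa$. The squared norm of the curvature is thus at most
$144\kappa^2$, and so is $\beta$. This case does not occur.
\end{proof}

\section{The proof of Theorem \ref{exist}}

We integrate \eqref{div} once and take an average of $S$ as the unknown.
Put
\[
I_1=\frac1Q\int_0^xQ,\qquad I_2=\frac1Q\int_0^xQI_1 .
\]
Then $I_1\sim x/(k+1)$ and $I_2\sim x^2/((k+1)(k+2))$ at $0$, while
$I_1\sim x/n$ and $I_2\sim x^2/(n(n+1))$ at infinity. Let $\varphi_0$ be
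the solution of $(Q\varphi_0)''=-QT_1$ with $\varphi_0=x+O(x^2)$, and put
$\sigma_0=(Q\varphi_0)'/Q$. The function $Q\varphi_0$ is a polynomial of
degree at most $n$, so $\varphi_0=O(x)$ at infinity. Also $\sigma_0(0)=k+1$.

Given a function $S$, define the averages
\begin{equation}\label{av}
\xi=\frac{\int_0^xQS}{\int_0^xQ},\qquad
\eta=\frac{\int_0^xQI_1\xi}{\int_0^xQI_1}.
\end{equation}
The profile with scalar curvature $-S$ is then $\varphi=\varphi_0+\eta I_2$,
and we have
\begin{equation}\label{rel}
\sigma=\sigma_0+\xi I_1,\qquad S=\xi+I_1\xi',\qquad I_2\eta'=I_1(\xi-\eta).
\end{equation}
Let $a_2^0$ be the expression \eqref{div} evaluated at $\varphi_0$. By
\eqref{Ric} and \eqref{R}, it is analytic on $[0,\infty)$ and tends to $0$
at infinity. The same is true of $H_0=24\int_0^xQa_2^0\big/\int_0^xQ$.
Define
\begin{align*}
H(x,\xi,\eta)&=H_0+I_1^{-1}\big\{G(\sigma,\varphi)-G(\sigma_0,\varphi_0)\big\}\\
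&=H_0+b_1\xi+b_2\eta+2\alpha_1\xi^2+2\alpha_2\xi\eta-\alpha_3\eta^2,
\end{align*}
where
\begin{gather*}
b_1=4M_1\sigma_0+2M_2\varphi_0+6T_1,\qquad
b_2=\frac{2I_2}{I_1}\,(M_2\sigma_0-M_3\varphi_0-T_2),\\
\alpha_1=M_1I_1,\qquad \alpha_2=M_2I_2,\qquad \alpha_3=M_3I_2^2/I_1 .
\end{gather*}
By Lemma \ref{divlem}, every solution of
\begin{equation}\label{ode}
8\varphi S'=I_1\big(H(x,\xi,\eta)-24c\big)
\end{equation}
has $a_2\equiv c$. To see this, multiply by $Q$ and differentiate.

The coefficients $b_i$ and $\alpha_i$ are rational functions with the
following properties.
\begin{itemize}
\item The $b_i$ are regular on $[0,\infty)$ and vanish at infinity. For
$k\ge1$, regularity at $0$ holds because the leading poles cancel:
$4k(k+1)+2k(k+1)-6k(k+1)=0$ and $k(k+1)^2-k(k+1)(k+2)+k(k+1)=0$.
\item For $k=0$ we have $b_1(0)=4d+6d(d+1)\kappa>0$ and $b_2(0)=0$.
\item The $\alpha_i$ are positive on $(0,\infty)$. The triple
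$(\alpha_1,\alpha_2,\alpha_3)$ equals
$(\frac k{k+1},\frac k{k+2},\frac k{k+2})$ at $0$, and tends to
$(\frac{n-1}n,\frac{n-1}{n+1},\frac{n-1}{n+1})$ at infinity.
\end{itemize}

\begin{Lemma}\label{bar}
For every sufficiently large $c$ there are numbers $0<\xi_-<\xi_+$ such
that, for all $\eta\in[\xi_-,\xi_+]$, we have $\varphi_0+\eta I_2>0$ on
$(0,\infty)$ and
\[
H(x,\xi_-,\eta)<24c<H(x,\xi_+,\eta)\qquad(x\ge0).
\]
\end{Lemma}

\begin{proof}
Fix $\xi_->0$, independent of $c$, such that $\varphi_0+\xi_-I_2>0$ on
$(0,\infty)$. The constants $C_i$, $\delta$, $\delta'$ below do not depend
on $c$.

We first show that $\alpha_3\le2\alpha_2$. Since $M_1$ decreases,
$Q'(s)\ge M_1(x)Q(s)$ for $s\le x$. Integrating twice gives
$M_1I_2\le I_1$. Since $\int_0^xQ$ is convex and vanishes at $0$, we have
$2I_2\le xI_1$. Finally, $M_2$ is a nonnegative combination of $x^{-2}$,
$(xy)^{-1}$ and $y^{-2}$, so $M_3=M_1M_2-M_2'\le(M_1+2/x)M_2$. Hence
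$M_3I_2\le2M_2I_1$, as claimed.

For $0\le\eta\le\xi$ it follows that
\[
H\ge H_0+(b_1-|b_2|)\xi+2\alpha_1\xi^2 .
\]
By the properties listed above, there is $\delta>0$ such that at every $x$
either $\alpha_1\ge\delta$ or $b_1-|b_2|\ge\delta$. Thus
$H\ge\delta\xi-C_1$. Take $\xi_+=25c/\delta$. Then
$H(x,\xi_+,\eta)>24c$ as soon as $c>C_1$.

On the other side,
\[
H(x,\xi_-,\eta)\le C_2+(|b_2|+2\alpha_2\xi_-)\eta-\alpha_3\eta^2 .
\]
There is $\delta'>0$ such that at every $x$ either $\alpha_3\ge\delta'$ or
$|b_2|+2\alpha_2\xi_-\le\delta/25$. The second alternative is needed only
for $k=0$ and small $x$. Hence $H(x,\xi_-,\eta)\le C_3+c$, which is less
than $24c$ for large $c$.
\end{proof}

\begin{Lemma}\label{shoot}
For $c$ as in Lemma \ref{bar}, equation \eqref{ode} has an analytic
solution on $[0,\infty)$ with $\xi_-<\xi<\xi_+$.
\end{Lemma}

\begin{proof}
For $\tau\in[\xi_-,\xi_+]$ consider
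\[
S(x)=\tau+\int_0^x\frac{I_1}{8\varphi}\,(H-24c).
\]
The integrand is analytic in $(x,\xi,\eta)$ near $x=0$. The averages
\eqref{av} act, with uniformly bounded norm, on bounded holomorphic
functions on small discs about $0$. So Picard iteration gives a local
analytic solution that depends continuously on $\tau$. It satisfies
$\xi(0)=\eta(0)=\tau$ and $\xi'(0)=\frac{k+1}{k+2}S'(0)$.

For $x>0$, \eqref{rel} and \eqref{ode} form an analytic system for
$(S,\xi,\eta)$. As long as $\xi$ stays in $[\xi_-,\xi_+]$, so does its
average $\eta$. Then $\varphi\ge\varphi_0+\xi_-I_2>0$, the derivative $S'$
is bounded on bounded intervals, and the solution continues.

Let $W_\pm$ be the set of $\tau\in(\xi_-,\xi_+)$ for which $\xi$ reaches
the boundary of $(\xi_-,\xi_+)$, and does so first at $\xi_\pm$. These
sets are disjoint. Suppose $\xi$ first reaches $\xi_+$ at $x_1$, and
$\xi'(x_1)=0$. By \eqref{rel} and Lemma \ref{bar},
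$I_1\xi''=S'>0$ at $x_1$. This is impossible, because $\xi<\xi_+$ to the
left of $x_1$. So the crossing is transversal and $W_+$ is open. For
$\tau=\xi_+$, Lemma \ref{bar} gives $\xi'(0)>0$, so $W_+$ contains all
$\tau$ slightly below $\xi_+$. In the same way $W_-$ is open and nonempty.
By connectedness, some $\tau\in(\xi_-,\xi_+)$ lies in neither set.
\end{proof}

\begin{Lemma}\label{lim}
For this solution there is $A>0$ such that, as $x\to\infty$,
\[
\varphi/x^2\to A,\qquad \varphi'/x\to2A,\qquad \varphi''\to2A .
\]
\end{Lemma}

\begin{proof}
Let $\underline\xi$ and $\overline\xi$ be the lower and upper limits of
$\xi$. All limit points of $\eta$ lie between them. Put
$\alpha=2(n-1)/n$ and $\alpha'=(n-1)/(n+1)$, so that
\[
H=\alpha\xi^2+\alpha'(2\xi\eta-\eta^2)+o(1).
\]
Suppose $\underline\xi<\overline\xi$. Then $\overline\xi$ is approached
along local maxima of $\xi$, where $S'=I_1\xi''\le0$ and hence $H\le24c$.
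Likewise $\underline\xi$ is approached along local minima, where
$H\ge24c$. Therefore
\[
\alpha\overline\xi^{\,2}+\alpha'(2\overline\xi\,\underline\xi-\underline\xi^2)
\le24c\le(\alpha+\alpha')\underline\xi^2,
\]
which contradicts $0<\underline\xi<\overline\xi$.

So $\xi$ and $\eta$ have a common positive limit, which we call $n(n+1)A$.
By \eqref{ode}, $xS'$ has a finite limit $\ell$. Integration by parts gives
$S-\xi=\int_0^xQI_1S'\big/\int_0^xQ\to\ell/n$. Thus $S$ is bounded, so
$\ell=0$ and $S\to n(n+1)A$. The three limits now follow from those of
$\varphi/x^2$, $\sigma/x$ and $S$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{exist}]
The profile $\varphi=\varphi_0+\eta I_2$ given by Lemma \ref{shoot} is
analytic, positive for $x>0$, and comparable to $x^2$ at infinity. By
Section 2 it defines a complete real-analytic metric $g_F$, and
$a_2\equiv c$. By Lemma \ref{lim} and \eqref{R}, $S\to n(n+1)A$ and
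$|R|^2\to2n(n+1)A^2$. The squared distance from $R$ to $A$ times the
hyperbolic curvature tensor is $|R|^2-4AS+2n(n+1)A^2$, and this tends to
$0$.
\end{proof}

\section{The proof of Theorem \ref{reg}}

Let $d_0=1$ and $\Omega\ne B^d$. Then $\beta>0$, $d\ge3$ and $n=d+1\ge4$.
Put
\[
v=\frac1y,\qquad D=y\frac d{dy}=-v\frac d{dv},\qquad
U=\frac{\varphi+\kappa y}{y^2}.
\]
Then $\sigma=y(D+n+1)U-n\kappa$ and $S=(D+n)(D+n+1)U$. Substituting in $G$,
we find
\[
G=y\,\Gamma(U)-\frac{dn(3n-1)\kappa^2}y,\qquad
\Gamma(U)=d\big[2(DU)^2+(3n+2)(D+n+1)(U^2)\big].
\]
If $a_2\equiv c$, one integration of \eqref{div} therefore gives
\begin{equation}\label{U}
8(U-\kappa v)\,DS=\Gamma(U)-\frac{24c}n+\frac{\beta}{n-2}\,v^2+Kv^n
\end{equation}
for a constant $K$.

Insert $U=A+\sum_{i\ge1}U_iv^i$, with $A>0$, in \eqref{U}. The coefficient
of $v^i$ in $S$ is $S_i=(n-i)(n+1-i)U_i$. Comparing coefficients of $v^i$
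for $i\ge1$, we obtain
\begin{multline}\label{rec}
A(n+1-i)\big[8i(n-i)+2d(3n+2)\big]U_i\\
=8\kappa(i-1)S_{i-1}-\sum_{\substack{j+l=i\\ j,l\ge1}}e_{jl}U_jU_l
-\frac{\beta}{n-2}\,\delta_{i2}-K\delta_{in},
\end{multline}
where
\[
e_{jl}=8l(n-l)(n+1-l)+2djl+d(3n+2)(n+1-j-l).
\]
Note that $e_{jl}>0$ whenever $j,l\ge1$ and $j+l\le n+1$.

\begin{Lemma}\label{obs}
The equations \eqref{rec} for $1\le i\le n$ determine $U_1,\dots,U_n$. The
equation for $i=n+1$ then has no solution.
\end{Lemma}

\begin{proof}
For $i\le n$ the coefficient of $U_i$ is positive. We get $U_1=0$, and
$U_2<0$ because $\beta>0$. Let $3\le i\le n-1$, and suppose that
$U_2,\dots,U_{i-1}$ are negative. Then $\kappa S_{i-1}<0$ and every product
$U_jU_l$ in \eqref{rec} is nonnegative, so $U_i<0$. Thus
$U_2,\dots,U_{n-1}$ are all negative.

For $i=n+1$ the left side of \eqref{rec} vanishes, and so does $S_n$. The
unknown sign of $U_n$ plays no role, since $U_n$ is multiplied by $U_1=0$.
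The equation becomes
\[
\sum_{j=2}^{n-1}e_{j,n+1-j}\,U_jU_{n+1-j}=0,
\]
and every term on the left is positive.
\end{proof}

\begin{proof}[The proof of Theorem \ref{reg}]
(a) Suppose that $\Omega\neq B^d$. Regard $f=e^{-AF}$ as a function of
$t=\log u<0$, with derivatives $\dot f$, $\ddot f$. Then
\[
v=\frac{Af}{Af-\dot f},\qquad
h:=U-\kappa v=\frac{A(\dot f^2-f\ddot f)}{(Af-\dot f)^2},\qquad
D=vh\,\frac d{dt}.
\]
Call a function \emph{regular} if it is the sum of a polynomial in $t$ and
a remainder $r$ with $(t\,d/dt)^ir=o(t^{n+1})$ for $0\le i\le3$. Regular
functions form an algebra, in which one may divide by any element with a
nonzero limit at $0$. Since $f\in C^{n+2}$, $f(0)=0$ and $n\ge3$, Taylor's
formula shows that $f/t$, $\dot f$ and $t\ddot f$ are regular. Hence $v/t$,
$h$ and $U$ are regular, with $v/t\to-A$ and $h\to A$. It follows that
\[
U=A+\sum_{i=1}^{n+1}U_iv^i+o(v^{n+1}),
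\]
and that $D$ may be applied to this expansion three times. So \eqref{rec}
holds for all $i\le n+1$, contrary to Lemma \ref{obs}.

(b) By Lemma \ref{lim}, $U\to A$, $DU\to0$ and $D^2U\to0$. Then $DS$
converges by \eqref{U}, and its limit is $0$ because $S$ is bounded. So the
constant terms in \eqref{U} cancel. Let
$\widetilde U=A+\sum_{i\le n}U_iv^i$ be given by Lemma \ref{obs}. It
satisfies \eqref{U} up to $O(v^{n+1})$. Subtracting, we see that
$r=U-\widetilde U$ satisfies a linear equation
\[
(D+n+1)\Big(D(D+n)-\frac{d(3n+2)}4\Big)r=\sum_{i=0}^2o(1)\,D^ir+O(v^{n+1}).
\]
In the variable $\log y$, the operator on the left has constant
coefficients. Its characteristic roots are $-n-1$, $\theta$ and
$-n-\theta$, where $\theta(\theta+n)=d(3n+2)/4$ and $\theta>1$. An
exponential dichotomy survives perturbations that tend to zero, with an
arbitrarily small loss in the exponents \cite[Lecture 4]{Co}. Since
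$(r,Dr,D^2r)$ is bounded, it is therefore $O(v^{n+1/2})$. Differentiating
\eqref{U} gives $D^ir=O(v^{n+1/2})$ for every $i$.

Now $h=\widetilde U-\kappa v+r$, and $f=e^{-AF}$ satisfies
\[
\frac{dt}{dv}=-\frac1h,\qquad \frac{d\log f}{dv}=\frac{A(1-v)}{vh}.
\]
So each of $t$ and $f$ is a smooth function of $v$ with a simple zero at
$v=0$, plus a remainder all of whose $D$-derivatives are $O(v^{n+3/2})$.
Both are of class $C^{n+1}$ up to $v=0$. Hence $f$ is a $C^{n+1}$ function
of $t$ with a simple zero at $t=0$.
\end{proof}

\section{The proof of Theorem \ref{high}}

Let $\hat a_j$ be the coefficient of $\alpha^{n-j}$ in
$(\alpha-1)\cdots(\alpha-n)$. This is the value of $a_j$ for the hyperbolic
metric, and it is nonzero for $j\le n$.

\begin{Lemma}\label{pole}
Let $g_F$ be rational and $1\le j\le n$. Let $u_0\in\C\setminus\{0\}$ be a
simple pole of $x$, so that $\varphi=Ay^2+by+O(1)$ there with $A\ne0$. Then
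the continuation of $a_j$ is holomorphic at $u_0$, with value
$A^j\hat a_j$. If $A=1$, then
\[
a_j=\hat a_j+\frac{\lambda b+\lambda'}y+O(y^{-2}),
\]
where $\lambda\ne0$, and $\lambda,\lambda'$ depend only on $j$ and the domain.
\end{Lemma}

\begin{proof}
In coordinates where the metric is the identity at a point, $a_j$ at that
point is a universal polynomial in the mixed Taylor coefficients of the
potential \cite{X}. Normalize $z$ linearly so that
$\psi=\|z\|^2+O(\|z\|^4)$. For fixed $u\in(0,1)$, write
$w=\sqrt u\,e^\tau(1,\zeta)$ with $\tau\in\C$ and $\zeta\in\C^k$, and put
$\psi_1=\log(1+\|\zeta\|^2)$. Up to pluriharmonic terms, the potential is
\[
y\psi+x\psi_1+\sum_{l\ge2}\frac{F_l}{l!}\,(\psi+\psi_1+\tau+\bar\tau)^l,
\qquad F_l=\Big(\varphi\frac d{dx}\Big)^{l-2}\varphi .
\]
Replace $(z,\zeta,\tau)$ by $(z/\sqrt y,\zeta/\sqrt x,\tau/\sqrt\varphi)$.
The metric becomes the identity at the origin. By induction,
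\[
F_l=(l-1)!\,A^{l-1}y^l\Big(1+\frac{lb}{2Ay}+O(y^{-2})\Big)
\]
near $u_0$. Since $\psi$ and $\psi_1$ are circular, every Taylor
coefficient continues holomorphically to $u_0$. At $u_0$ the potential
becomes, up to pluriharmonic terms,
\[
-A^{-1}\log(1-AZ),\qquad Z=\|z\|^2+\|\zeta\|^2+A^{-1/2}(\tau+\bar\tau).
\]
For $A>0$ this is $A^{-1}$ times a hyperbolic potential, so
$a_j=A^j\hat a_j$. The identity extends to all $A\ne0$ by analyticity.

Let $A=1$. The coefficient of $1/y$ in the rescaled potential is affine in
$b$ and in the quartic part of $\psi$. The number $b$ enters only through
$\frac b2(\|z\|^2+\|\zeta\|^2)\sum_{l\ge1}Z^l$. This gives the stated
expansion, and shows that $\lambda$ depends only on $n$ and $j$.

To compute $\lambda$ we may thus take $\Omega=B^{n-1}$ and $d_0=1$. The
quartic part of $\psi$ is $\kappa\|z\|^4/2$, so the coefficient of $1/y$ in
$a_j$ is affine in $(b,\kappa)$. For $\varphi=y^2-\kappa y$, considered for
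large $y$, we have $S=n(n+1)$ and $|R|^2=2n(n+1)$, so the metric is locally
hyperbolic. Hence that coefficient is $\lambda(b+\kappa)$. For $g(\mu)$ we
have $b=-1$ and $1/y=1-u$. By \cite[Theorem 3.1 and Lemma 3.5]{FT}, its
function $\varepsilon_\alpha$ is a polynomial in $1-u$ with linear term
\[
\tfrac12d(d+1)(1-\kappa)(\alpha-2)\cdots(\alpha-n)\,(1-u).
\]
For $\kappa\ne1$, the coefficient of $\alpha^{n-j}$ here is nonzero. So
$\lambda\ne0$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{high}]
Sufficiency is clear, so suppose that $a_j$ is constant.

(1) Let $F=-\log f$ with $f$ a polynomial. Then $x=-uf'/f$, the primes on
$f$ denoting $d/du$. At a zero of $f$ of multiplicity $m$ we have $A=1/m$.
Since $u=1$ is a simple zero, Lemma \ref{pole} shows that all zeros are
simple. From
\[
\varphi=x^2+x\,(1+uf''/f')
\]
we get $b=uf''/f'-1$ at each zero. By Lemma \ref{pole} again, $uf''/f'$
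takes the same value $\theta$ at all of them. The polynomial
$uf''-\theta f'$ has degree less than $\deg f$, so it vanishes identically.
As $f'(0)\ne0$, this gives $\theta=0$ and $f''=0$. Thus $g=g(\mu)$, and
Theorem \ref{FTZ} applies.

(2) By \cite{YLR,IPY}, the Bergman kernel of $\CH$ is a constant multiple of
\[
N^{-p-\mu d_0}\sum_{l\ge0}\chi\big(\mu(l+d_0)\big)\,(l+1)_{d_0}\,u^l
=N^{-p-\mu d_0}\,\frac{P(u)}{(1-u)^{n+1}} .
\]
Here $(s)_m=s(s+1)\cdots(s+m-1)$, and $\chi$ is the Hua polynomial of
$\Omega$. It has degree $d$ and real zeros, the largest being $-1$ and the
smallest $1-p$. So $P$ is a polynomial of degree at most $n$, with
$P(0)P(1)\ne0$. The Bergman metric is $\nu g_F$, where $\nu=d_0+p/\mu$ and
$\nu F=\log P-(n+1)\log(1-u)$.

At $u=1$ we have $A=\nu/(n+1)$. At a zero of $P$ of multiplicity $m\le n$
we would have $A=-\nu/m$. These numbers have different absolute values, so
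$P$ is constant by Lemma \ref{pole}. We conclude as in \cite{LMZ,Mo}.
Comparison of coefficients shows that $\chi(\mu s)$ is proportional to
$(s+1)_d$. The extreme zeros give $\mu=1$ and $p=d+1$, and the latter holds
only for $\Omega=B^d$.
\end{proof}

\end{document}
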